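\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[title]{appendix}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\Rlin}{R^*_{\text{lin}}}
\newcommand{\Runc}{R^*_{\text{unc}}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Asymptotically Optimal Linear Data Shuffling with Coded Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed learning, a master node repeatedly reassigns $N$ data points to $K$ workers over a shared link, and each worker can store the equivalent of $S$ points. The optimal trade-off between storage and worst-case communication is known when the workers store only uncoded pieces of the data. Attia and Tandon proved the converse, and Elmahdy and Mohajer matched it for every $K$.

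This paper removes the restriction to uncoded storage. We first present a scheme with coded storage whose rate is $N^2/(KS)$. We then prove a lower bound for all linear schemes over all finite fields. Together with the known uncoded scheme, these results show that the optimal linear rate is $\big(1+O(K^{-1/4})\big)\frac{N(N-S)}{KS}$, uniformly in $N$ and $S$. For a fixed value of $KS/N$ and growing $K$, uncoded storage is therefore asymptotically optimal among linear schemes if and only if $KS/N$ is an integer, and its largest loss is a factor of $9/8$. Finally, with no assumption of linearity, we find the exact trade-off for $S\le N/(K-1)$, and the entire trade-off for $K=3$. In particular, coded storage strictly improves on the uncoded optimum for every $K\geq 3$.
\end{abstract}

\section{Introduction}

Iterative learning algorithms are commonly run on a cluster in which every worker trains on its own batch of data. Redrawing the batches between epochs helps the learning, but the new batches must then be delivered. Lee et al.\ \cite{Lee} observed that spare storage at the workers lets the master node serve several of them with one coded broadcast. This raises the question of how much communication a given amount of storage can save.

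Attia and Tandon \cite{AT} studied the question for the worst-case shuffle, assuming that the workers store uncoded pieces of the data. They showed that the rate is at least the lower convex envelope of the pairs
\begin{equation}\label{eq:unc}
\left(S=j\frac NK,\ R=\frac{N(K-j)}{Kj}\right),\qquad j=1,\dots,K.
\end{equation}
Their schemes meet this bound for $K\le4$, and come within a factor $\frac{K-1/3}{K-1}$ of it otherwise. Elmahdy and Mohajer \cite{EM} later achieved all the pairs \eqref{eq:unc} with a linear scheme, which settled the uncoded problem.

These converses classify each bit by the set of workers that store it, so they do not apply when a worker stores combinations of bits. The goal of this paper is to determine what such combinations can gain.

\medskip
\noindent\textbf{\underline{Related Works on Data Shuffling and Connections to Coded Caching}}:
The cases $K=2,3$ were treated in \cite{AT3}, also with no coding across batches in the storage. The case of no excess storage was solved in \cite{AT0}, and shuffling without a master node was studied under uncoded storage in \cite{Wan}.

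Coded placement has received more attention in the caching problem of Maddah-Ali and Niesen \cite{MN}. It is known to help for small caches, through the schemes of Chen, Fan and Letaief \cite{CFL}, Tian and Chen \cite{TC}, and G\'omez-Vilardeb\'o \cite{GV}, which are the closest precedents of our constructions. On the converse side, Yu, Maddah-Ali and Avestimehr \cite{YMA} determine the caching trade-off within a factor of about $2$, and exactly for at most five users and a large library. Cao and Xu \cite{CX} determine the linear trade-off for three users and three files. We know of no earlier converse, for either problem, that allows arbitrary linear placement and is asymptotically tight over the whole storage range as $K$ grows.

\subsection{Main Contributions of this Paper}

Write $m=KS/N$ for the storage measured in batches.

\smallskip
\noindent$\bullet$\hspace{5pt} We construct a scheme of rate $N/m$ for every rational $m$. For each fixed non-integer $m$ and all large $K$, this is below the uncoded optimum by a constant factor.

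\smallskip
\noindent$\bullet$\hspace{5pt} We prove a converse for linear schemes with arbitrary coded storage. The ratio between our upper and lower bounds tends to $1$ as $K\to\infty$, uniformly over the storage range. This is the main result. It extends the vanishing gap of \cite{AT} from uncoded storage to all linear schemes, for which the limiting trade-off is a different curve.

\smallskip
\noindent$\bullet$\hspace{5pt} For arbitrary, possibly nonlinear, schemes, we obtain the exact trade-off when $S\le N/(K-1)$ and when $K=3$.

\section{System Model}

We use the model of \cite{AT} without its restriction on the placement. The master node holds a data-set $\A=\{D_1,\dots,D_N\}$ of independent points, each uniform on $\F^d$ for a finite field $\F$. Entropies are measured in symbols of $\F$. Our schemes use fields of characteristic $2$, so their symbols are blocks of bits.

There are $K\ge2$ workers $w_1,\dots,w_K$, and $K$ divides $N$. At time $t$ a shuffle $\pi_t$ partitions $\A$ into batches $\A^t(1),\dots,\A^t(K)$ of $N/K$ points each. Worker $w_k$ holds a function $Z_k^t$ of the data, consisting of at most $Sd$ symbols, where $N/K\le S\le N$. It must satisfy the \emph{processing constraint}
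\begin{equation}\label{eq:proc}
H(\A^t(k)\mid Z_k^t)=0.
\end{equation}
The initial placement is part of the scheme. The storage may depend on the shuffles so far, but not on future ones.

\subsection{Data Delivery Phase}

Once $\pi_{t+1}$ is revealed, the master node broadcasts a function $X$ of the data. Its \emph{rate} is its length divided by $d$. The \emph{decodability constraint} is
\begin{equation}\label{eq:dec}
H(\A^{t+1}(k)\mid Z_k^t,X)=0\qquad\text{for every }k.
\end{equation}

\subsection{Storage Update Phase}

Worker $w_k$ then computes $Z_k^{t+1}$ from $Z_k^t$ and $X$. In both of our schemes, $Z_k^t=(\A^t(k),E_k)$, where the excess storage $E_k$ never changes. The update therefore only replaces the old batch by the new one.

\begin{definition}[\textbf{Worst-Case Communication}]
The worst-case rate of a scheme is its largest rate over all times and all sequences of shuffles. We denote by $R^*(S)$ its infimum over all schemes, all $\F$ and all $d$. A scheme is \emph{linear} if every stored content and every broadcast is an $\F$-linear function of the data. We denote by $\Rlin(S)$ the infimum over linear schemes, and by $\Runc(S)$ the infimum over schemes with uncoded storage.
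\end{definition}

By \cite[Theorem 2]{AT} and \cite[Theorem 4]{EM}, $\Runc$ is the lower convex envelope of \eqref{eq:unc}, and $R^*\le\Rlin\le\Runc$. Running two schemes on complementary parts of every data point achieves the segment between their storage-rate pairs. This is called memory sharing \cite[Claim 1]{AT}.

\subsection{Notation}

We write $[a:b]=\{a,\dots,b\}$ and $x^+=\max(x,0)$. For a linear map $Y$ and a subspace $U$, the image of $U$ is $YU$. For maps $Y_1,\dots,Y_K$ and a set $B\subseteq[1:K]$, we write $Y_B$ for the joint map $v\mapsto(Y_kv)_{k\in B}$. Throughout,
\begin{equation}
L=\frac NK,\qquad m=\frac SL\in[1,K],\qquad R_0(S)=L\,\frac{K-m}{m}=\frac{N(N-S)}{KS}.
\end{equation}
The curve $R_0$ is the hyperbola through the points \eqref{eq:unc}, and $\Runc$ is made of its chords.

\section{Main Results and Discussions}

We begin with an achievable rate.

\begin{theorem}\label{thm1}
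For every rational $m\in[1,K]$, a linear scheme achieves the pair
\begin{equation}
\left(S=m\frac NK,\ R=\frac Nm\right).
\end{equation}
Consequently, $\Rlin(S)\le N/m$ for every real $m\in[1,K]$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. For integer $m$ this rate is implied by \eqref{eq:unc}. For $m=1+1/g$ with $g\in[1:N]$, it can be deduced from \cite{GV} by treating each worker as $L$ users. The new cases are the remaining ones, which include every non-integer $m>2$.

For $m=h/g$, the workers store parity symbols of an $[h,g]$ maximum distance separable (MDS) code applied across data points. For any shuffle, the codewords can be arranged in $h\times h$ arrays in which each column concerns only one worker. The following example shows how one array is served.

\begin{example}
Let $m=3/2$, and use the binary parity-check code of length $3$. An array has the form
\[
\begin{pmatrix}
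a_0&a_1&\boxed{a_0+a_1}\\
\boxed{b_1+b_2}&b_1&b_2\\
c_0&\boxed{c_0+c_2}&c_2
\end{pmatrix}.
\]
The worker of each column stores the boxed entry and needs the other two. The master node adds the third row to each of the first two, and sends the first two entries of both sums. Both sums have even parity, so their third entries follow. Every worker now knows the differences between the entries of its column, and its stored entry resolves the column. Four transmissions deliver six symbols, which gives the rate $2N/3$. With uncoded storage the optimum is $3N/4-N/K$.
\end{example}

Our second result is the converse.

\begin{theorem}\label{thm2}
For all $K$, $N$ and $S$,
\begin{align}
\Rlin(S)&\ge\frac NK\max\left\{\frac{K-1}{m}-\sqrt{2K},\ \ \frac{K-m-1}{m+3}\right\},\label{eq:linconv}\\
R^*(S)&\ge\frac NK\max\left\{\frac{K-m}{K-1},\ \ \frac{K-m}{2m}\right\}.\label{eq:genconv}
\end{align}
\end{theorem}

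The proof is in Appendix~\ref{app:lower}. The bounds \eqref{eq:genconv} adapt standard entropy arguments \cite{MN,AT3,YMA} and show the familiar loss of a factor $2$. The substance of the theorem is \eqref{eq:linconv}, which removes this loss for linear schemes when $K$ is large.

\begin{remark}[\textbf{Idea of the converse}]
With coded storage, one cannot ask how many workers store a given bit. We replace this number by the slopes of a canonical chain of subspaces of the data space. The chain is an instance of the Harder--Narasimhan filtration \cite{HN}, known in combinatorics as the principal partition of a submodular function \cite{Fuj}.

For large $m$, we use the fact that exchanging two demands shifts the chain by at most $2$ in slope. This lets us average over shuffles even though the chain depends on the shuffle, much as stability arguments do in learning theory \cite{SSSS}. For small $m$, a shift of $2$ is too costly. There we encode many copies of the data-set by a folded Reed--Solomon code, give each worker a random interval of evaluation points, and shuffle cyclically in the order of the intervals.
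\end{remark}

The first of these arguments also applies to caching. In that problem, each of $K$ users caches the equivalent of $M$ out of $N$ files and then requests any one file.

\begin{corollary}\label{cor:caching}
Every zero-error caching scheme with linear placement and linear delivery has worst-case rate at least $\frac{K-\vartheta}{\vartheta+1}$, where $\vartheta=K(M+1)/N$.
\end{corollary}

The proof is in Appendix~\ref{app:large}. At $M=iN/K$ with $i\in[0:K]$, the scheme of \cite{MN} has rate $\frac{K-i}{i+1}$. Hence, for every $K$, these rates are optimal among linear schemes in the limit $N\to\infty$.

Comparing Theorems~\ref{thm1} and~\ref{thm2} gives the main result.

\begin{theorem}\label{thm3}
For all $K$, $N$ and $S$,
\begin{equation}
\left(1-3K^{-1/4}\right)\frac{N(N-S)}{KS}\ \le\ \Rlin(S)\ \le\ \left(1+3K^{-2/3}\right)\frac{N(N-S)}{KS}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:gap}. To compare with uncoded storage, fix $m=j+\theta$, where $j$ is an integer and $0\le\theta<1$. As $K\to\infty$,
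\begin{equation}
\frac{\Rlin}{N}\to\frac1m,\qquad\frac{\Runc}{\Rlin}\to1+\frac{\theta(1-\theta)}{j(j+1)}.
\end{equation}
Thus the corner points \eqref{eq:unc} remain asymptotically optimal under linear coding, while the interiors of the segments between them do not. The limiting ratio is largest at $m=3/2$, where it equals $9/8$.

Theorem~\ref{thm3} is informative only for large $K$, and it concerns linear schemes. Our last result has neither limitation.

\begin{theorem}\label{thm4}
For every $K\ge3$,
\begin{equation}\label{eq:small}
R^*(S)=(K-1)\left(\frac{2N}{K}-S\right),\qquad \frac NK\le S\le\frac N{K-1}.
\end{equation}
For $K=3$ and every $S\in[N/3,N]$,
\begin{equation}\label{eq:three}
R^*(S)=\max\left\{\frac{4N}3-2S,\ \ \frac{5N}6-S,\ \ \frac{N-S}2\right\}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. Starting from $S=N/K$, the uncoded optimum falls with slope $K/2$, while $R^*$ falls with slope $K-1$. Coded storage is therefore strictly better for every $K\ge3$ and every admissible $N$. The scheme combines stored sums over all data points, in the spirit of \cite{CFL,TC}, with the transmission of differences used in \cite{AT3,AT0}.

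\begin{example}
Let $K=N=3$ and $S=3/2$. Split $D_n$ into halves $D_{n,1},D_{n,2}$, and put $D_{n,3}=D_{n,1}\oplus D_{n,2}$. Worker $w_k$ stores its current point $D_k$ and $E_k=D_{1,k}\oplus D_{2,k}\oplus D_{3,k}$. If the workers next need $D_2,D_3,D_1$, in this order, the master node sends
\[
X=(D_{1,2}\oplus D_{2,3},\ \ D_{2,3}\oplus D_{3,1}).
\]
Worker $w_1$ uses $D_{1,2}$ to find $D_{2,3}$ and $D_{3,1}$. It then obtains $D_{2,1}$ from $E_1$, and so it has $D_2$. The other workers and the other cyclic shuffle are symmetric. If two workers swap their points, the master node sends the sum of those points. The worst-case rate is $1$, whereas the uncoded optimum \cite{AT3,AT} is $5/4$.
\end{example}

\section{Conclusion}

We determined the trade-off of linear data shuffling with coded storage, up to a factor that tends to $1$ as the number of workers grows. The answer is the hyperbola $N(N-S)/(KS)$, which the uncoded optimum touches only at integer multiples of the batch size. We also found the exact unrestricted trade-off for small storage and for three workers. Two questions remain open. The first is whether $\Rlin\ge R_0$ holds for every finite $K$. The second is whether nonlinear schemes can do asymptotically better: for fixed $m$ and large $K$, the bound \eqref{eq:genconv} still leaves a factor of $2$.

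\begin{appendices}

\section{Upper Bound on $\Rlin$ (Proof of Theorem~\ref{thm1})}\label{app:upper}

For $m=1$, it suffices to send the whole data-set. Otherwise write $m=h/g$ with integers $h>g\ge1$, and take $|\F|\ge h$. Let $G$ be a $g\times h$ Vandermonde matrix with distinct nodes, with columns indexed by $\mathbb Z_h$, and let $\mathcal C$ be its row space. Any $g$ columns of $G$ are independent. Hence any values at any $g$ positions extend to a unique codeword of $\mathcal C$.

For $a\in\mathbb Z_h$, let $P_a=\{a,a+1,\dots,a+g-1\}\subset\mathbb Z_h$. Each position lies in exactly $g$ of these $h$ sets.

\subsection{Coded Placement}

A \emph{label} is a pair $(a,\varphi)$. Here $a\in\mathbb Z_h$, and $\varphi$ assigns a data index $\varphi(i)\in[1:N]$ to each $i\in P_a$ and a worker index $\varphi(i)\in[1:K]$ to each $i\notin P_a$. Repeated values are allowed.

Index the symbols of $D_n$ by the triples $(a,\varphi,i)$ with $i\in P_a$ and $\varphi(i)=n$. This requires
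\[
d=hg\,N^{g-1}K^{h-g}.
\]
For each label, let $c^{a,\varphi}\in\mathcal C$ be the codeword whose entry at each $i\in P_a$ is the symbol $(a,\varphi,i)$ of $D_{\varphi(i)}$. For each $i\notin P_a$, the entry $c_i^{a,\varphi}$ is placed in the excess storage of $w_{\varphi(i)}$. The number of symbols in each $E_k$ is
\[
h(h-g)N^gK^{h-g-1}=\frac{h-g}{g}\cdot\frac NK\,d=(m-1)Ld.
\]
Together with the current batch, this uses exactly $Sd$ symbols.

\subsection{Data Delivery Phase}

Let $n(k,1),\dots,n(k,L)$ be the indices of the points in $\A^{t+1}(k)$. Consider a map $\psi:\mathbb Z_h\to[1:K]$ and a tuple $\ell=(\ell_0,\dots,\ell_{g-1})\in[1:L]^g$. For each $a$, define a label $(a,\varphi_a)$ by
\[
\varphi_a(a+j)=n\big(\psi(a+j),\ell_j\big)\quad(0\le j<g),\qquad \varphi_a(i)=\psi(i)\quad(i\notin P_a).
\]
Let $C_{\psi,\ell}$ be the $h\times h$ array whose row $a$ is $c^{a,\varphi_a}$.

The map $(k,l)\mapsto n(k,l)$ is a bijection. So, for fixed $a$, the map $(\psi,\ell)\mapsto(a,\varphi_a)$ is a bijection onto the labels with first coordinate $a$. Every data symbol therefore occurs as an entry $(a,i)$, with $i\in P_a$, of exactly one array, and it belongs to the new batch of $w_{\psi(i)}$. The entries $(a,i)$ with $i\notin P_a$ are stored by $w_{\psi(i)}$.

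For each $(\psi,\ell)$, the master node sends the first $g$ columns of the $g\times h$ matrix $GC_{\psi,\ell}$. The rows of this matrix lie in $\mathcal C$, so every worker can reconstruct all of it. In particular, $w_{\psi(i)}$ knows the product of $G$ with column $i$ of $C_{\psi,\ell}$. It stores $h-g$ entries of that column, and it can solve for the other $g$ because any $g$ columns of $G$ are independent. Thus every worker decodes its batch, and the rate is
\[
\frac{K^hL^g\,g^2}{hg\,N^{g-1}K^{h-g}}=\frac ghN=\frac Nm.
\]

\subsection{Storage Update Procedure}

Each worker keeps $E_k$ and replaces its batch. Since $E_k$ does not depend on the shuffle, the same rate is achieved at every time. For irrational $m$, use rational values $m'<m$ and let $m'\to m$. \qed

\section{Lower Bounds on $\Rlin$ and $R^*$ (Proof of Theorem~\ref{thm2})}\label{app:lower}

Fix a scheme of worst-case rate $R$, a time $t$, and the shuffles up to time $t$. Write $W_k=\A^t(k)$ and $Z_k=Z_k^t$, and let $f=Ld$ be the size of a batch. For a permutation $\tau$ of $[1:K]$, let $X_\tau$ be the broadcast when each $w_k$ is next assigned $W_{\tau(k)}$.

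Until Appendix~\ref{app:general}, the scheme is linear. Then $W_k$, $Z_k$ and $X_\tau$ are linear maps on the data space $V$, with
\[
\dim V=Kf,\qquad\rank Z_k\le mf,\qquad\rank X_\tau\le Rd.
\]
Comparing any data vector with the zero vector in \eqref{eq:proc} and \eqref{eq:dec} gives
\begin{equation}\label{eq:ker}
\ker Z_k\subseteq\ker W_k,\qquad \ker X_\tau\cap\ker Z_k\subseteq\ker W_{\tau(k)}.
\end{equation}
Since the batches together determine the data,
\begin{equation}\label{eq:cover}
\sum_{k=1}^K\dim W_kU\ge\dim U\qquad\text{for every subspace }U\subseteq V.
\end{equation}
Ranks and kernel inclusions are preserved by field extension. We may therefore replace $\F$ by the rational function field $\F(\omega)$, in which all powers of $\omega$ are distinct. All subspaces below are over this field.

\subsection{The Slope Filtration}

Let $\mathbf Y=(Y_1,\dots,Y_K)$ be any linear maps on $V$, and put $r(U)=\sum_k\dim Y_kU$. We have $Y_k(U+U')=Y_kU+Y_kU'$ and $Y_k(U\cap U')\subseteq Y_kU\cap Y_kU'$. Hence $r$ is submodular:
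\begin{equation}\label{eq:sub}
r(U+U')+r(U\cap U')\le r(U)+r(U').
\end{equation}
Also, for every linear map $Y$ and all $U'\subseteq U$,
\begin{equation}\label{eq:lip}
0\le\dim YU-\dim YU'\le\dim U-\dim U'.
\end{equation}
For $\lambda\ge0$, consider the subspaces that maximize $\lambda\dim U-r(U)$. By \eqref{eq:sub}, the sum of two maximizers is a maximizer. Let $V(\lambda)$ be the largest one. The next lemma is a monotonicity argument of the type used in \cite{Top}.

\begin{lemma}\label{lem:stab}
Suppose that $\mathbf Y$ and $\mathbf Y'$ differ in at most $c$ maps and that $\lambda'\ge\lambda+c$. Then $V(\lambda)\subseteq V'(\lambda')$, where $V'(\cdot)$ is defined from $\mathbf Y'$.
\end{lemma}

\begin{proof}
Let $r'$ be the function $r$ of the family $\mathbf Y'$. Put $U=V(\lambda)$, $U'=V'(\lambda')$ and $e=\dim U-\dim(U\cap U')$. Since $U$ is a maximizer, $r(U)-r(U\cap U')\le\lambda e$. By \eqref{eq:sub} and then \eqref{eq:lip},
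\[
r'(U+U')-r'(U')\le r'(U)-r'(U\cap U')\le(\lambda+c)e\le\lambda'e.
\]
As $\dim(U+U')-\dim U'=e$, the space $U+U'$ is also a maximizer for $(\mathbf Y',\lambda')$. Hence $U\subseteq U'$.
\end{proof}

Taking $c=0$ shows that $V(\lambda)$ increases with $\lambda$. By \eqref{eq:lip}, it equals $V$ for $\lambda\ge K$. Let $V_1\subset\dots\subset V_q=V$ be its distinct nonzero values, and set
\[
V_0=0,\qquad n_a=\dim V_a-\dim V_{a-1},\qquad\rho_a=\inf\{\lambda\ge0:V(\lambda)=V_a\}.
\]
The maximum value is continuous in $\lambda$, so both $V_{a-1}$ and $V_a$ are maximizers at $\lambda=\rho_a$. (If $\rho_1=0$, this holds for $V_0$ because $r\ge0$.) It follows that $V(\rho_a)=V_a$, that $\rho_1<\dots<\rho_q$, and that
\begin{equation}\label{eq:slope}
r(U)-r(V_{a-1})\ge\rho_a(\dim U-\dim V_{a-1})\quad\text{for all }U,\qquad r(V_a)=\sum_{b\le a}\rho_bn_b.
\end{equation}
We call the numbers $\rho_a$ the \emph{slopes}. Given a broadcast $X_\tau$, we write
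\begin{equation}\label{eq:sigma}
\Ker_a=V_a\cap\ker X_\tau,\qquad\sigma_a=\dim\Ker_a-\dim\Ker_{a-1}.
\end{equation}
The image of $\Ker_a$ in $V_a/V_{a-1}$ has dimension $\sigma_a$. Therefore
\begin{equation}\label{eq:rate}
0\le\sigma_a\le n_a,\qquad\sum_{a=1}^q(n_a-\sigma_a)=\rank X_\tau\le Rd.
\end{equation}

\subsection{The Bound for Large Storage}\label{app:large}

For each $\tau$, apply the construction to the maps $Y_k=(Z_k,W_{\tau(k)})$, and call the resulting chain $V^\tau(\lambda)$. In this subsection $r$, $\rho_a$ and $n_a$ depend on $\tau$. For every subspace $U$,
\begin{equation}\label{eq:split}
\dim Y_kU=\dim Z_kU+\dim W_{\tau(k)}(U\cap\ker Z_k).
\end{equation}
Define
\[
J_\tau(\lambda)=\sum_{k=1}^K\dim W_{\tau(k)}\big(V^\tau(\lambda)\cap\ker Z_k\big).
\]

\noindent\underline{Step 1: one shuffle.} By \eqref{eq:sub} and \eqref{eq:slope},
\[
r(\Ker_b)-r(\Ker_{b-1})\ge r(\Ker_b+V_{b-1})-r(V_{b-1})\ge\rho_b\sigma_b.
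\]
By \eqref{eq:ker}, the last term of \eqref{eq:split} vanishes for $U=\Ker_a$. So, if $V^\tau(\lambda)=V_a$,
\[
\sum_{b\le a}\rho_b\sigma_b\le r(\Ker_a)=\sum_k\dim Z_k\Ker_a\le\sum_k\dim Z_kV_a=\sum_{b\le a}\rho_bn_b-J_\tau(\lambda).
\]
That is, $J_\tau(\lambda)\le\sum_{b:\rho_b\le\lambda}\rho_b(n_b-\sigma_b)$. Divide by $\lambda^2$ and integrate over $\lambda>0$. A term with $\rho_b>0$ contributes $n_b-\sigma_b$, and a term with $\rho_b=0$ contributes nothing. By \eqref{eq:rate},
\begin{equation}\label{eq:int}
Rd\ge\int_0^\infty\frac{J_\tau(\lambda)}{\lambda^2}\,\mathrm d\lambda\ge\int_0^\infty\frac{J_\tau(\lambda+2)}{(\lambda+2)^2}\,\mathrm d\lambda.
\end{equation}

\noindent\underline{Step 2: averaging.} Let $\tau$ be a uniform permutation and fix $k$. Choose $l$ uniformly from $[1:K]$, independently of $\tau$, and obtain $\tau'$ from $\tau$ by exchanging its values at $k$ and $l$. Then $\tau'$ is uniform, and Lemma~\ref{lem:stab} gives $V^\tau(\lambda)\subseteq V^{\tau'}(\lambda+2)$. Given $\tau$, the value $\tau'(k)=\tau(l)$ is uniform on $[1:K]$. Hence
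\begin{align*}
\E\dim W_{\tau'(k)}\big(V^{\tau'}(\lambda+2)\cap\ker Z_k\big)
&\ge\frac1K\,\E\sum_{j=1}^K\dim W_j\big(V^\tau(\lambda)\cap\ker Z_k\big)\\
&\overset{(a)}\ge\frac1K\,\E\big[\dim V^\tau(\lambda)-\dim Z_kV^\tau(\lambda)\big],
\end{align*}
where $(a)$ follows from \eqref{eq:cover}. Sum over $k$, and use $\dim Z_kU\le\dim Y_kU$ together with \eqref{eq:slope}. This gives
\[
\E J_\tau(\lambda+2)\ge\E\sum_{a:\rho_a\le\lambda}n_a\left(1-\frac{\rho_a}K\right).
\]
Substituting in the expectation of \eqref{eq:int},
\[
Rd\ge f\;\E\sum_a\frac{n_a}{Kf}\cdot\frac{K-\rho_a}{\rho_a+2}.
\]
For each $\tau$, the weights $n_a/(Kf)$ sum to $1$, and the weighted mean of the slopes is $r(V)/(Kf)\le m+1$. The function $\frac{K-\rho}{\rho+2}$ is convex and decreasing for $\rho\ge0$. Jensen's inequality yields
\[
R\ge L\,\frac{K-m-1}{m+3}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:caching}]
Now let $W_1,\dots,W_N$ be the files, each of $d$ symbols, and let the requests $\tau(1),\dots,\tau(K)$ be independent and uniform on $[1:N]$. Step 1 used only decodability, so it is unchanged. In Step 2, obtain $\tau'$ by redrawing $\tau(k)$ alone. Only one map changes, so the shift is $1$, and we get $\E J_\tau(\lambda+1)\ge\frac1N\E\sum_{\rho_a\le\lambda}n_a(K-\rho_a)$. Integrating as before,
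\[
R\ge\E\sum_a\frac{n_a}{Nd}\cdot\frac{K-\rho_a}{\rho_a+1}.
\]
The weights sum to $1$, and the mean slope is at most $K(M+1)/N$. Jensen's inequality finishes the proof.
\end{proof}

\subsection{Random Windows of Workers}

Fix positive integers $s$ and $T$. Let $\xi_1,\dots,\xi_K$ be independent and uniform on $[0:T-1]$, and define the \emph{windows}
\[
B_u=\{k:\xi_k\le u<\xi_k+s\},\qquad u\in[0:T+s-1].
\]
Every worker lies in exactly $s$ windows. We need two facts about polynomials.

\smallskip
\noindent(F1) If a square polynomial matrix has corank $c$ at a point, its determinant vanishes there with multiplicity at least $c$. Indeed, constant column operations make $c$ columns vanish at that point.

\smallskip
\noindent(F2) Let $\Delta$ be a nonzero polynomial in $K$ variables over a field, and let $\Omega$ be a finite nonempty subset of the field. Then the average multiplicity of vanishing of $\Delta$ on $\Omega^K$ is at most $\deg\Delta/|\Omega|$. This is the multiplicity Schwartz--Zippel lemma \cite{DKSS}.

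\begin{lemma}\label{lem:window}
Let $A_1,\dots,A_K$ be linear maps on a space $Q$ of dimension $n$, where $1\le n\le s$. Let $\rho\ge1$, and suppose that $\sum_k\dim A_kU\ge\rho\dim U$ for all subspaces $U\subseteq Q$. Then every random subspace $U\subseteq Q$, which may depend on $\xi$, satisfies
\begin{equation}
\E\sum_u\dim A_{B_u}U\ \ge\ s\rho\,\E\dim U-\frac{n\rho^2s^2}{2T}-\rho n^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\lfloor\rho(s-n+1)\rfloor\ge1$, so that $\rho(s-n)\le\delta\le\rho s$. Let $Q[x]_{<\delta}$ be the space of polynomials of degree less than $\delta$ with coefficients in $Q$. For $y=(y_1,\dots,y_K)$, define a linear map on this space by
\[
\Phi_y(p)=\big(A_k\,p(y_k\omega^i)\big)_{k\in[1:K],\ i\in[0:s-1]}.
\]

We first show that $\Phi_y$ is injective when $y_k=\omega^{ks}$. This step is the folded Wronskian argument of Guruswami and Kopparty \cite{GK}; see also \cite{BCDZ} for the use of such codes in place of generic ones.

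Suppose that $p\ne0$ is in the kernel. Let $U_p$ be the span of its coefficients, and let $\nu=\dim U_p\in[1:n]$. The coordinates $p_1,\dots,p_\nu$ of $p$ in a basis of $U_p$ are linearly independent polynomials, so we may choose the basis to make their degrees distinct. Consider
\[
\Theta(x)=\det\big(p_l(\omega^jx)\big)_{l\in[1:\nu],\ j\in[0:\nu-1]}.
\]
Its coefficient in degree $\sum_l\deg p_l$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $\omega^{\deg p_l}$. Hence $\Theta\ne0$, and $\deg\Theta\le\nu(\delta-1)$.

At $x=\omega^{ks+i}$ with $0\le i\le s-\nu$, all the columns $p(\omega^jx)$ lie in $U_p\cap\ker A_k$. By (F1), $\Theta$ vanishes there with multiplicity at least $\dim A_kU_p$. These points are distinct, so
\[
\nu(\delta-1)\ge(s-\nu+1)\sum_k\dim A_kU_p\ge(s-n+1)\rho\nu\ge\delta\nu.
\]
This contradiction proves injectivity.

Consequently, the matrix of $\Phi_y$ in the monomial basis has an $n\delta\times n\delta$ minor $\Delta(y)$ that is a nonzero polynomial in $y$. The $n$ columns belonging to $x^e$ have entries of degree at most $e$, so $\deg\Delta\le n\delta(\delta-1)/2$. By (F1), $\dim\ker\Phi_y$ is at most the multiplicity of $\Delta$ at $y$. Now take $y_k=\omega^{\xi_k}$. By (F2),
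\begin{equation}\label{eq:kerPhi}
\E\dim\ker\Phi_y\le\frac{n\rho^2s^2}{2T}.
\end{equation}
For this $y$, the vector $\Phi_y(p)$ is a rearrangement of $\big(A_{B_u}p(\omega^u)\big)_u$. So, for every subspace $U$, the rank of $\Phi_y$ on $U[x]_{<\delta}$ is at most $\sum_u\dim A_{B_u}U$. It follows that
\[
\sum_u\dim A_{B_u}U\ge\delta\dim U-\dim\ker\Phi_y\ge s\rho\dim U-\rho n^2-\dim\ker\Phi_y.
\]
This holds for all $U$ simultaneously. Taking expectations and using \eqref{eq:kerPhi} proves the lemma.
\end{proof}

\subsection{The Bound for Small Storage}

We now use the filtration of the family $(Z_1,\dots,Z_K)$, which does not depend on the next shuffle. By \eqref{eq:ker} and \eqref{eq:cover}, $r(V_1)\ge\dim V_1$, so all slopes are at least $1$. Moreover,
\begin{equation}\label{eq:moments}
\sum_an_a=Kf,\qquad\sum_an_a\rho_a\le Kmf,\qquad\sum_a\frac{n_a}{\rho_a}\ge\frac{Kf}m,
\end{equation}
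where the last inequality follows from the first two relations by Cauchy--Schwarz.

Put $\Gamma=m\sqrt{K/2}$. If $\Gamma>K-1$, the first bound in \eqref{eq:linconv} is negative and there is nothing to prove. Assume then that $\Gamma\le K-1$. Take $s\ge Kf$ and
\[
T=\lfloor\Gamma s\rfloor,\qquad\beta=1-\frac{T+s}{Ks}\ge0.
\]
Draw $\xi$ as above, and order the workers by increasing $\xi_k$, breaking ties uniformly at random. Let $\tau$ send each worker to the next one in this order, and the last to the first. Every window consists of consecutive workers in this order. Define $\Ker_a$ and $\sigma_a$ by \eqref{eq:sigma} for this random $\tau$. We estimate $\sum_u\dim Z_{B_u}\Ker_a$ in two ways.

\smallskip
\noindent\underline{Step 1: an upper estimate.} Let a nonempty window $B$ consist of $k_1,\dots,k_j$, in order. Put $U_1=\Ker_a$ and $U_{i+1}=U_i\cap\ker Z_{k_i}$. Then $\dim Z_B\Ker_a=\sum_{i=1}^j\dim Z_{k_i}U_i$.

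The first term is at most $\dim Z_{k_1}V_a$. For $i\ge2$, we have $k_i=\tau(k_{i-1})$, so the second inclusion in \eqref{eq:ker} gives $U_i\subseteq V_a\cap\ker W_{k_i}$. Hence
\[
\dim Z_{k_i}U_i\le\dim Z_{k_i}(V_a\cap\ker W_{k_i})=\dim Z_{k_i}V_a-\dim W_{k_i}V_a,
\]
where the equality uses $\ker Z_{k_i}\subseteq\ker W_{k_i}$. Let $c_k$ be the number of windows in which $k$ comes first. Summing over the windows,
\[
\sum_u\dim Z_{B_u}\Ker_a\le s\,r(V_a)-\sum_k(s-c_k)\dim W_kV_a.
\]
We have $\sum_kc_k\le T+s$. The $c_k$ have equal means by symmetry, so $\E(s-c_k)\ge s\beta$. The space $V_a$ is not random, and so \eqref{eq:cover} and \eqref{eq:slope} give
\begin{equation}\label{eq:up}
\E\sum_u\dim Z_{B_u}\Ker_a\le s\sum_{b\le a}(\rho_b-\beta)n_b.
\end{equation}

\noindent\underline{Step 2: a lower estimate.} For each $b$, the maps $Z_k$ induce maps
\[
A_k^{(b)}:V_b/V_{b-1}\to Z_kV_b/Z_kV_{b-1}.
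\]
For $V_{b-1}\subseteq U\subseteq V_b$, we have $\sum_k\dim A_k^{(b)}(U/V_{b-1})=r(U)-r(V_{b-1})$. By \eqref{eq:slope}, these maps satisfy the hypothesis of Lemma~\ref{lem:window} with $n=n_b$ and $\rho=\rho_b$.

Let $\overline{\Ker}_b$ be the image of $\Ker_b$ in $V_b/V_{b-1}$; it has dimension $\sigma_b$. Reducing each coordinate $k\in B$ modulo $Z_kV_{b-1}$ maps $Z_B\Ker_b$ onto $A_B^{(b)}\overline{\Ker}_b$ and sends $Z_B\Ker_{b-1}$ to zero. Therefore
\[
\dim Z_B\Ker_b-\dim Z_B\Ker_{b-1}\ge\dim A_B^{(b)}\overline{\Ker}_b.
\]
Sum over the windows and over $b\le a$, and apply Lemma~\ref{lem:window} to each $b$:
\begin{equation}\label{eq:down}
\E\sum_u\dim Z_{B_u}\Ker_a\ge\sum_{b\le a}\left(s\rho_b\,\E\sigma_b-\frac{n_b\rho_b^2s^2}{2T}-\rho_bn_b^2\right).
\end{equation}

\noindent\underline{Step 3: combining the estimates.} By \eqref{eq:up} and \eqref{eq:down}, for every $a$,
\[
\sum_{b\le a}\left(\rho_b(n_b-\E\sigma_b)-\beta n_b+\frac{s\,n_b\rho_b^2}{2T}+\frac{\rho_bn_b^2}s\right)\ge0.
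\]
Multiply by $1/\rho_a-1/\rho_{a+1}>0$, with $1/\rho_{q+1}=0$, and sum over $a$. The term of index $b$ receives total weight $1/\rho_b$. Using \eqref{eq:rate} and then \eqref{eq:moments},
\[
Rd\ge\beta\sum_b\frac{n_b}{\rho_b}-\frac s{2T}\sum_bn_b\rho_b-\frac1s\sum_bn_b^2
\ge\frac{\beta Kf}m-\frac{sKmf}{2T}-\frac{(Kf)^2}s.
\]
The scheme is fixed, so we may let $s\to\infty$. This gives
\[
\frac RL\ge\frac{K-1-\Gamma}m-\frac{Km}{2\Gamma}=\frac{K-1}m-\sqrt{2K},
\]
and completes the proof of \eqref{eq:linconv}.

\subsection{Bounds for Arbitrary Schemes}\label{app:general}

We now drop linearity. The storage $Z_1$, together with $K-1$ broadcasts that assign $W_2,\dots,W_K$ to $w_1$, determines the data. Hence $N\le S+(K-1)R$, which is the first bound in \eqref{eq:genconv}.

For an ordering $\kappa_1,\dots,\kappa_K$ of the workers, take the cyclic shuffle with $\tau(\kappa_i)=\kappa_{i+1}$. Then
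\begin{align}
Rd\ge H(X_\tau)&\overset{(a)}\ge\sum_{i=1}^{K-1}I(X_\tau;Z_{\kappa_{i+1}}\mid Z_{\kappa_1},\dots,Z_{\kappa_i})
\overset{(b)}\ge\sum_{i=1}^{K-1}I(X_\tau;W_{\kappa_{i+1}}\mid Z_{\kappa_1},\dots,Z_{\kappa_i})\nonumber\\
&\overset{(c)}=\sum_{i=1}^{K-1}H(W_{\kappa_{i+1}}\mid Z_{\kappa_1},\dots,Z_{\kappa_i}),\label{eq:chain}
\end{align}
where $(a)$ is the chain rule, $(b)$ uses \eqref{eq:proc}, and $(c)$ uses \eqref{eq:dec}.

Given $i$ stored contents, the remaining $K-i$ batches have joint entropy at least $(K-im)f$. So, for a uniform ordering, the $i$th term of \eqref{eq:chain} has mean at least $f(1-im/K)^+$. The function $(1-xm/K)^+$ is convex and vanishes for $x\ge K$. The trapezoid rule overestimates its integral, and therefore
\[
\frac12+\sum_{i=1}^{K-1}\left(1-\frac{im}K\right)^+\ge\int_0^K\left(1-\frac{xm}K\right)^+\mathrm dx=\frac K{2m}.
\]
This gives the second bound in \eqref{eq:genconv} and completes the proof of Theorem~\ref{thm2}. \qed

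\section{Gap Analysis (Proof of Theorem~\ref{thm3})}\label{app:gap}

For $m=K$ all the rates are zero, so assume $m<K$.

\subsection{The Lower Bound}

Put $\gamma=K^{1/4}$. We may assume $\gamma>3$, that is, $K>81$. We use Theorem~\ref{thm2} in three ranges.

\smallskip
\noindent$\bullet$\hspace{5pt} If $m\le2\gamma$, then $\frac{m\sqrt{2K}}{K-1}\le\frac{81}{80}\cdot\frac{2\sqrt2}\gamma<\frac3\gamma<1$. The first bound in \eqref{eq:linconv} gives
\[
\frac{\Rlin}{R_0}\ge\frac{K-1-m\sqrt{2K}}{K-m}\ge1-\frac{m\sqrt{2K}}{K-1}\ge1-\frac3\gamma.
\]

\noindent$\bullet$\hspace{5pt} If $2\gamma\le m\le K-\gamma$, the second bound in \eqref{eq:linconv} gives
\[
\frac{\Rlin}{R_0}\ge\left(1-\frac1{K-m}\right)\left(1-\frac3{m+3}\right)\ge1-\frac1\gamma-\frac3{2\gamma}\ge1-\frac3\gamma.
\]

\noindent$\bullet$\hspace{5pt} If $m\ge K-\gamma$, the first bound in \eqref{eq:genconv} gives $\Rlin/R_0\ge\frac m{K-1}\ge1-\gamma^{-3}\ge1-3/\gamma$.

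\subsection{The Upper Bound}

If $m\le K^{1/3}$, then Theorem~\ref{thm1} and $K\ge2$ give
\[
\frac{\Rlin}{R_0}\le\frac K{K-m}\le1+\frac{K^{-2/3}}{1-K^{-2/3}}\le1+3K^{-2/3}.
\]
Otherwise we use $\Rlin\le\Runc$. Write $m=j+\theta$ with $j\in[1:K-1]$ and $0\le\theta<1$. Interpolating in \eqref{eq:unc},
\[
\frac{\Runc}{R_0}-1=\frac{K\theta(1-\theta)}{(K-m)j(j+1)}\overset{(a)}\le\frac K{(K-j)j(j+1)}=\frac1{j(j+1)}+\frac1{(K-j)(j+1)}\overset{(b)}\le\frac2{m^2}+\frac1K.
\]
Here $(a)$ uses $K-m\ge(K-j)(1-\theta)$, and $(b)$ uses $j(j+1)\ge m^2/2$ and $(K-j)(j+1)\ge K$. For $m>K^{1/3}$, the right side is at most $3K^{-2/3}$. \qed

\section{Closing the Gap (Proof of Theorem~\ref{thm4})}\label{app:exact}

\subsection{Achieving the Rate $(K-2)L$ at $S=N/(K-1)$}

\noindent\underline{Storage Placement:} Let $d=K-1$. Append a parity symbol to each point, so that $D_n$ is represented by $D_{n,1},\dots,D_{n,K}$ with sum zero. Any $K-1$ of these symbols determine $D_n$.

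Choose $\alpha_1,\dots,\alpha_N\in\F^L$ such that, for any $L$ disjoint nonempty sets $I_1,\dots,I_L\subseteq[1:N]$, the vectors $\sum_{n\in I_l}\alpha_n$ are linearly independent. Each of these finitely many conditions asks that a determinant be nonzero. Its columns are sums over disjoint sets of variables, so it is a nonzero polynomial. A suitable choice therefore exists over every large enough field. Worker $w_k$ permanently stores
\[
E_k=\sum_{n=1}^N\alpha_nD_{n,k}\in\F^L.
\]
Together with its batch, it uses $S=L+\frac L{K-1}=\frac N{K-1}$.

\smallskip
\noindent\underline{Data Delivery:} Represent each data point by an edge from its old worker to its new worker. This gives an $L$-regular bipartite multigraph, which splits into $L$ perfect matchings by K\H{o}nig's theorem; the same decomposition is used in \cite{EM}. We call the $K$ points of a matching a \emph{layer}. In each layer, every worker holds one point and is assigned one point. There are two cases.

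\smallskip
\noindent$\bullet$\hspace{5pt} \emph{Every point of the layer moves.} For a point $D_n$ moving from $w_i$ to $w_j$, let $v_n\in\F^{K-2}$ list the symbols $D_{n,k}$ with $k\notin\{i,j\}$. The master node sends the differences between one of these $K$ vectors and each of the others. Every worker knows one of the vectors, so it learns them all. Worker $w_k$ now knows $D_{n,k}$ for every point of the layer except its new point. Of its new point it knows $K-2$ other symbols.

\smallskip
\noindent$\bullet$\hspace{5pt} \emph{Some point $D_{n_0}$ of the layer stays at its worker $w_{k_0}$.} Let $I$ index the other $K-1$ points, and fix $n_1\in I$. The master node sends $D_n-D_{n_1}$ for all $n\in I\setminus\{n_1\}$. Each $w_k$ with $k\ne k_0$ learns all the points in $I$, including its new point. Among the symbols $D_{n,k}$ of this layer it lacks only $D_{n_0,k}$. Worker $w_{k_0}$ already has its new point, and the contribution of the layer to $E_{k_0}$ is a known vector plus $\big(\sum_{n\in I}\alpha_n\big)D_{n_1,k_0}$.

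\smallskip
In both cases the layer costs $(K-1)(K-2)=(K-2)d$ symbols, so the total rate is $(K-2)L$. After removing what it knows from $E_k$, worker $w_k$ is left with one unknown symbol per layer. The coefficient of that symbol is a sum of vectors $\alpha_n$ over a nonempty subset of the layer. These $L$ coefficients are independent, so $w_k$ solves for all $L$ unknowns. In each layer of the first kind it then has $K-1$ symbols of its new point, which determine the point.

\smallskip
\noindent\underline{Storage Update:} Each worker keeps $E_k$ and replaces its batch.

\subsection{Closing the Gap for $S\le N/(K-1)$}

Memory sharing between this scheme and the pair $(L,(K-1)L)$ of \eqref{eq:unc} achieves \eqref{eq:small}. For the converse, take a shuffle with $\tau(k)=k+1$ for all $k<K$. For $k\ge2$, the pair $(X_\tau,Z_{k-1})$ determines $W_k$, and $Z_1$ determines $W_1$. Thus $(X_\tau,Z_1,\dots,Z_{K-1})$ determines the data, and the chain rule gives
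\[
Kf\le H(X_\tau)+H(Z_1)+\sum_{k=2}^{K-1}H(Z_k\mid W_k)\le Rd+mf+(K-2)(m-1)f.
\]
Here $H(Z_k\mid W_k)=H(Z_k)-f$ by \eqref{eq:proc}. Hence $R\ge(K-1)(2L-S)$ for every $S$, which proves \eqref{eq:small}.

\subsection{Closing the Gap for $K=3$}

The corner points of \eqref{eq:three} are $(\frac N3,\frac{2N}3)$, $(\frac N2,\frac N3)$, $(\frac{2N}3,\frac N6)$ and $(N,0)$. The second was achieved above, and the others belong to \eqref{eq:unc}. Memory sharing achieves the segments between them.

The first lower bound in \eqref{eq:three} was just proved, and the third is part of \eqref{eq:genconv}. For the second, apply \eqref{eq:chain} to the ordering $(1,2,3)$, and to the ordering $(2,1,3)$ with its last term dropped. Adding the two inequalities,
\begin{align*}
2Rd&\ge H(W_2\mid Z_1)+H(W_1\mid Z_2)+H(W_3\mid Z_1,Z_2)\\
&\overset{(a)}=H(Z_1,W_1,W_2)+H(Z_2,W_1,W_2)-H(Z_1,Z_2,W_1,W_2)+3f-H(Z_1)-H(Z_2)\\
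&\overset{(b)}\ge H(W_1,W_2)+3f-2mf=(5-2m)f,
\end{align*}
where $(a)$ uses \eqref{eq:proc}, and $(b)$ uses the submodularity of entropy. Thus $R\ge\frac{5N}6-S$, which completes the proof of Theorem~\ref{thm4}. \qed

\end{appendices}
\end{document}
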